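\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{subsection}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\ch}{\hat{c}}
\newcommand{\cmu}{\check{\mu}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vac}{\mathbf{1}}

\begin{document}

\title{Irrational Landau-Ginzburg models of exceptional singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all $h$ for which there is a rational $N=2$ vertex superalgebra of central charge $3+6/h$ whose
modules obey the unitarity bound. It follows that the Landau-Ginzburg models of eight of Arnold's fourteen
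exceptional singularities cannot be rational, although their chiral rings have no marginal elements and their
dg vertex algebras are derived rational. For six of the eight, no such algebra even has the right central charge.
\end{abstract}

\maketitle

\section{introduction}

Vafa and Warner \cite{VW}, and Martinec \cite{Mar}, proposed that a quasihomogeneous polynomial $W$ with an
isolated critical point determines a unitary $N=2$ superconformal field theory, the Landau-Ginzburg model. Its chiral
ring is the Jacobi ring of $W$, and its central charge is $c=3\sum(1-2w_i)$, where the $w_i$ are the weights of the
variables. Simple singularities give the minimal models, which are rational. Right above $c=3$ come Arnold's
14 exceptional singularities \cite{Arn}. Their models are rigid, in that the Jacobi ring has no element of weight 1.
Six of them are products of minimal models, and one would like to know whether the other eight are new rational theories.

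The part of the model that has a mathematical definition is a vertex algebra $V_W$, introduced by E.Witten \cite{W}.
For $W=x^d$, B.Feigin and A.Semikhatov \cite{FS} found that $V_W$ is a finite sum of modules over a rational subalgebra.
F.Malikov and V.Schechtman \cite{MS} recognized $V_W$ as the cohomology of the dg algebra of chiral differential operators
over the Jacobi ring. They showed, using a result of D.Gaitsgory, that this dg algebra is {\em derived rational} for every $W$.
Does derived rationality always come from an actual rational subalgebra, as it does for $x^d$? We show that it does not.

The algebras we consider are called {\em positive rational} $N=2$ algebras, see sect.~\ref{defn}. They are
strongly rational, have integer charges, and their modules satisfy the unitarity bound $L_0\geq|J_0|/2$. These are the
properties that the chiral algebra of a Landau-Ginzburg model would have if the model were rational. The exceptional
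singularities have $c=3+6/h$, and we prove (Theorem~\ref{main}) that {\em a positive rational $N=2$ algebra of central charge
$3+6/h$, $h$ a positive integer, exists if and only if}
\[
h\in\{1,2,\ldots,10,\ 12,\ 14,\ 15,\ 18,\ 20,\ 24,\ 42\}.
\]
The values $h=13,16,22,30$ are missing. They are those of
\[
S_{12};\qquad W_{13},\ S_{11};\qquad Z_{12};\qquad E_{13},\ Z_{11}.
\]
A refinement for $h=18$ takes care of $Z_{13}$ and $Q_{11}$. Thus {\em for none of these eight singularities does $V_W$ contain a positive
rational $N=2$ algebra} (Corollary~\ref{lg-cor}).

The physical consequence is the following. If the Landau-Ginzburg model of, say,
\[
x^2z+yz^2+xy^3,\qquad c=45/13,
\]
exists as a unitary conformal field theory, then it is an irrational theory with no supersymmetric marginal deformation.
Moreover, it cannot be reached from a rational theory by supersymmetric deformations or orbifolds, since these preserve $c$.
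Examples of this sort have been sought for a long time. As recorded recently in \cite{KPV}, the known compact unitary
theories are all rational or marginal deformations of rational ones. There are candidates, such as the coupled minimal models
of A.Antunes and C.Behan \cite{AB}, whose irrationality is supported by perturbation theory, and the range $3<c<4$ of $N=2$
theories has been explored numerically in \cite{LSWY}. We know of no earlier proof that a rigid Landau-Ginzburg model is irrational.
We do not construct the full field theories; the theorems below are about vertex algebras and do not depend on such a construction.

The proof plays two consequences of modular invariance against each other. A rational algebra has an elliptic genus of its own,
obtained by weighting each character with its Witten index. The asymptotics of this genus involve the factor $\cos(\pi c/6)$, which turns
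negative as $c$ passes 3. When the denominator of $c/3$ is a prime power, this forces some module to contain a chiral vector of charge 1
(Theorem~\ref{marginal}). On the other hand, for $c=3+6/h$ the Taylor expansion of the genus shows that certain nonnegative integers add up to 24,
and for $h=13,16,22$ this leaves no room for such a vector. The remaining $h$ are excluded by the arithmetic of the same integers.

Several ingredients are borrowed. The second order Taylor relation is the charge sum rule of O.Aharony, A.Schellekens and S.Yankielowicz \cite{ASY}.
The functions $\mu$ and $\cmu$ of sect.~\ref{twenty-four} are modeled on the eigenvalue multiplicities of the monodromy and of its dual in the sense of
K.Saito, who observed the number 24 for the exceptional singularities \cite{Sa,Eb}. The interpretation of this duality by twisted
Witten indices goes back to T.Kawai and S.-K.Yang \cite{KY,Ka}. The cosine is familiar from the modular transformation of $N=2$ characters \cite{ES},
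and the special role of $c=3+6/h$ was suggested by the optimal mock Jacobi forms of M.Cheng and J.Duncan \cite{CD}.
What is new is the use of these relations for the unknown genus of a hypothetical rational algebra, where the multiplicities become sums of squares.

\section{the witten index of a rational $N=2$ algebra}

\subsection{Definitions.} Throughout, $e(x)=\exp(2\pi ix)$, and modules are untwisted (Neveu-Schwarz) unless stated otherwise.

\subsubsection{ }\label{defn}
An $N=2$ structure of central charge $c=3\ch>0$ on a vertex superalgebra consists of a conformal vector $L$, an even primary vector $J$ of
weight 1, and odd primary vectors $G^\pm$ of weight $3/2$, such that
\begin{gather*}
[J_m,J_n]=\ch\, m\,\delta_{m,-n},\qquad [J_m,G^\pm_r]=\pm G^\pm_{m+r},\qquad \{G^\pm_r,G^\pm_s\}=0,\\
\{G^+_r,G^-_s\}=2L_{r+s}+(r-s)J_{r+s}+\ch\,(r^2-\tfrac14)\delta_{r,-s}.
\end{gather*}
Eigenvalues of $L_0$ are called weights, and those of $J_0$ charges.

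A {\em positive rational $N=2$ algebra} is a simple vertex operator superalgebra $A=\BC\vac\oplus A_{1/2}\oplus A_1\oplus\cdots$ with an $N=2$
structure, subject to three conditions.

(R1) The even part $B=\oplus_{n\in\BZ}A_n$ is rational and $C_2$-cofinite, and $L_1A_1=0$. In particular $A$ is self-dual.

(R2) $J_0$ is diagonalizable with integer eigenvalues, and $(-1)^{J_0}$ is the parity operator.

(R3) In every irreducible module the weight $\Delta$ and the charge $x$ of an eigenvector are real, and $\Delta\geq|x|/2$.
The only irreducible module in which $\Delta=0$ occurs is $A$.

Condition (R3) holds if the irreducible modules are unitary. Indeed, $2L_0\mp J_0$ is then the anticommutator of an operator with its adjoint,
and a vector of weight 0 is killed by $L_{-1}$, so it generates a copy of $A$.

From now on $A$ is a positive rational $N=2$ algebra. It has finitely many irreducible modules, and every module is a direct sum of them
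\cite[sect.~4]{DNR}. The letter $M$ will run over the irreducible modules, and $M'$ is the contragredient of $M$. Set
\[
\ell_0=L_0-J_0/2.
\]
By (R2) the eigenvalues of $J_0$ on $M$ lie in a single class $x_M\in\BR/\BZ$, and those of $\ell_0$ also lie in a single class mod $\BZ$.

\subsubsection{ }\label{flow}
Let $H\in A_1$ satisfy $H_0H=0$ and $H_1H=\lambda\vac$, and let $H_0$ be diagonalizable with integer eigenvalues. H.Li's construction \cite{Li}
puts a new module structure on the space $M$, in which $L_0$ is replaced with $L_0+H_0+\lambda/2$.

For $H=kJ$, $k\in\BZ$, the result is the {\em spectral flow} $\sigma^kM$. The operators $L_0$, $J_0$, $\ell_0$ become
\begin{equation}\label{flow-eq}
L_0+kJ_0+\tfrac{\ch}{2}k^2,\qquad J_0+k\ch,\qquad \ell_0+kJ_0+\tfrac{\ch}{2}k(k-1).
\end{equation}
The same formulas with $k=-1/2$ give a bijection between untwisted and parity-twisted modules. On $\sigma^{-1/2}M$ the operator $L_0-c/24$ is $\ell_0$.

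Since $\sigma$ permutes a finite set, some power of it is the identity. Comparing the eigenvalues in (\ref{flow-eq}) mod $\BZ$, we see that $\ch$ and
all the $x_M$ are rational. Fix $N>0$ such that $\sigma^NM\cong M$ and $Nx_M=0$ for all $M$.

\subsubsection{ }
A vector is {\em chiral} if it is killed by $\ell_0$. Let $g_M(x)$ be the dimension of the space of chiral vectors of charge $x$ in $M$. Define
the {\em Witten index} and the character of $M$ by
\[
n_M=\sum_x g_M(x)e(x/2),\qquad
\chi_M(\tau,z)=\Tr_M\,e\big(\tfrac12J_0+\tau\ell_0+z(J_0-\tfrac{\ch}{2})\big).
\]

\begin{lem}\label{chiral}
{\rm (i)} The charge of a chiral vector lies in $[0,\ch]$. Up to a scalar, the only chiral vector of charge $0$ is $\vac\in A$, and the only one
of charge $\ch$ is $\vac\in\sigma A$.

{\rm (ii)} $\chi_M(\tau,0)=n_M$.

{\rm (iii)} $n_{\sigma M}=e(\ch/2)\,\overline{n_{M'}}$.

{\rm (iv)} If $1<\ch<2$ and $x_M=0$, then $n_M=\delta_{M,A}-g_M(1)$.
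\end{lem}

{\em Proof.} A chiral vector of charge $x$ has weight $x/2$ in $M$ and weight $(\ch-x)/2$ in $\sigma^{-1}M$. So (R3) gives (i), and (iv) follows.
The operator $G^+_{-1/2}+G^-_{1/2}$ anticommutes with $e(J_0/2)$, and its square is $2\ell_0$. Hence the nonzero eigenvalues of $\ell_0$
contribute nothing to $\chi_M(\tau,0)$, which is (ii). The chiral vectors of charge $\ch-x$ in $\sigma M$ are the vectors of weight $x/2$ and
charge $-x$ in $M$. They are dual to the chiral vectors of charge $x$ in $M'$, which gives (iii). $\qed$

\subsection{The elliptic genus.}

\subsubsection{ }
We need two known facts. Both apply because of (R1) and because, by (R3) and sect.~\ref{flow}, all irreducible untwisted and twisted modules other than
$A$ have positive lowest weight.

First, Zhu's representation of $SL_2(\BZ)$ on the trace functions of $B$ is unitary, and it preserves the span of the supertraces
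over the irreducible twisted $A$-modules \cite{DZ}, \cite[sects.~4 and 6]{DNR}.

Second, let $J\in B_1$ be such that a multiple of $J_0$ is diagonalizable with integer eigenvalues on all $B$-modules. Then the traces of
$e(\tau(L_0-c/24)+zJ_0)$ are holomorphic on $\BH\times\BC$, and they transform by Zhu's matrices as a vector-valued Jacobi form of weight 0 and index
$\ch/2$, where $J_1J=\ch\vac$. This is M.Miyamoto's theorem \cite{Mi}, in the form given in \cite[Theorem 1]{KM}.

Up to a constant phase, $\chi_M$ is the supertrace over $\sigma^{-1/2}M$. Therefore the vector $\chi=(\chi_M)$ is a Jacobi form of weight 0 and
index $\ch/2$ for a unitary representation $\rho$ of $SL_2(\BZ)$. Define the {\em elliptic genus} of $A$ by
\[
\phi(\tau,z)=\sum_M\overline{n_M}\,\chi_M(\tau,z).
\]

\begin{lem}\label{jacobi}
$\phi(\tau+1,z)=\phi(\tau,z)$ and $\phi(-1/\tau,z/\tau)=e(\ch z^2/2\tau)\,\phi(\tau,z)$.
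\end{lem}

{\em Proof.} Put $z=0$ in the transformation law of $\chi$. By Lemma~\ref{chiral}(ii), the vector $n=(n_M)$ is $\rho$-invariant.
Since $\rho$ is unitary, the Hermitian product $\phi$ of $\chi$ with $n$ transforms with the trivial representation. $\qed$

\subsubsection{ }
For real $a,b$ set
\[
\Phi(\tau;a,b)=e\big(\tfrac{\ch}{2}(a^2\tau+ab)\big)\,\phi(\tau,a\tau+b).
\]
Lemma~\ref{jacobi} becomes
\begin{equation}\label{Phi-mod}
\Phi(\tau+1;a,b)=\Phi(\tau;a,a+b),\qquad \Phi(-1/\tau;a,b)=\Phi(\tau;b,-a).
\end{equation}
Writing $u=a-\frac12$, we have explicitly
\begin{multline}\label{Phi-expl}
\Phi(\tau;a,b)=e\big(\tfrac{\ch}{2}b(a-1)\big)\\
\times\sum_M\overline{n_M}\,
\Tr_M\,e\Big((b+\tfrac12)J_0+\tau\big(L_0+uJ_0+\tfrac{\ch}{2}u^2-\tfrac{c}{24}\big)\Big).
\end{multline}

\subsection{Chiral vectors of charge 1.}
Here is the first consequence of modularity. The hypothesis on the denominator cannot be dropped, as the algebra attached to $x^3+y^7$, with $\ch=22/21$, shows.

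\begin{thm}\label{marginal}
Let $A$ be a positive rational $N=2$ algebra such that $1<\ch<2$ and the denominator of $\ch$ is a prime power. Then some irreducible
$A$-module contains a chiral vector of charge $1$.
\end{thm}

{\em Proof.} Suppose not. By Lemma~\ref{chiral}(iii, iv),
\begin{equation}\label{no-marg}
n_M=\delta_{M,A}\quad\text{and}\quad n_{\sigma M}=e(\ch/2)\,\delta_{M,A}\qquad\text{whenever }x_M=0.
\end{equation}
Let $Z_M(\tau)=\Tr_M e(\tau(L_0-c/24))$. For $k\in\BZ$, formula (\ref{Phi-expl}) gives
\begin{align*}
\Phi(\tau;\tfrac12,k-\tfrac12)&=e\big(-\tfrac{\ch}{4}(k-\tfrac12)\big)\sum_M\overline{n_M}\,e(kx_M)Z_M(\tau),\\
\Phi(\tau;k-\tfrac12,-\tfrac12)&=e\big(-\tfrac{\ch}{4}(k-\tfrac32)\big)\sum_M\overline{n_M}\,Z_{\sigma^{k-1}M}(\tau).
\end{align*}
By (\ref{Phi-mod}) the first function at $-1/\tau$ equals the second at $\tau$, that is,
\[
\sum_M\overline{n_M}\,e(kx_M)Z_M(-1/\tau)=e(\ch/4)\sum_M\overline{n_M}\,Z_{\sigma^{k-1}M}(\tau).
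\]
Average over $k$ mod $N$. By (\ref{no-marg}) the left hand side becomes $Z_A(-1/\tau)$. Now let $\tau=it$, $t\rightarrow+\infty$. By (R3) only the vacuum
contributes to the leading term on the right, and so
\begin{equation}\label{cardy}
\lim_{t\rightarrow+\infty}\exp(-\pi ct/12)\,Z_A(i/t)=\frac{e(\ch/4)}{N}\sum_{k\bmod N}\overline{n_{\sigma^kA}}.
\end{equation}

Let us compute the sum. If $n_{\sigma^kA}\neq0$, then $\ell_0$ has integer eigenvalues on $\sigma^kA$, so $\ch k(k-1)/2\in\BZ$ by (\ref{flow-eq}).
The denominator of $\ch$ is a prime power, hence it divides $k$ or $k-1$. In other words, $\sigma^kA$ or $\sigma^{k-1}A$ has integer charges.
By (\ref{no-marg}), $\sigma^kA$ is then isomorphic to $A$ or to $\sigma A$. These two modules are distinct, since $\ch\notin\BZ$, and each of them occurs
for the same number $r>0$ of residues $k$. The right hand side of (\ref{cardy}) is therefore
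\[
\frac rN\,e(\ch/4)\big(1+e(-\ch/2)\big)=\frac{2r}{N}\cos\frac{\pi\ch}{2}<0.
\]
But $Z_A(i/t)$ is a sum of positive numbers, a contradiction. $\qed$

\section{central charges $3+6/h$: the number 24}

\subsection{The classification.}

\begin{thm}\label{main}
Let $h$ be a positive integer.

{\rm (i)} A positive rational $N=2$ algebra of central charge $3+6/h$ exists if and only if $h\leq10$ or $h\in\{12,14,15,18,20,24,42\}$.

{\rm (ii)} If $h=18$, then no module over such an algebra has a chiral vector of charge $j/18$ with $j$ odd and $3\leq j\leq17$.
\end{thm}

We first list the examples. The rest of the section proves that no other $h$ occurs, and (ii) is obtained along the way.

\subsubsection{ }\label{examples}
Let $\CM_d$, $d\geq3$, be the simple $N=2$ vertex algebra with $\ch=1-2/d$. It is regular and its modules are unitary \cite{Ad}, so tensor products of
these algebras are positive rational. The product $\CM_p\otimes\CM_q$ has $\ch=1+2/h$ precisely when $1/p+1/q+1/h=1/2$. Up to order, the solutions are
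\begin{gather*}
(3,7,42),\ (3,8,24),\ (3,9,18),\ (3,10,15),\ (3,12,12),\\
(4,5,20),\ (4,6,12),\ (4,8,8),\ (5,5,10),\ (6,6,6).
\end{gather*}
This accounts for all the listed $h$ except $1,2,14$. For $h=1,2$ take $\CM_3^{\otimes9}$ and $\CM_3^{\otimes6}$.

For $h=14$ take the Kazama-Suzuki coset $SU(3)_4/U(2)$ \cite{KS}, which has $c=24/7$. It is rational and $C_2$-cofinite by \cite{ACL}.
Each of its irreducible modules occurs in a module over the ambient algebra \cite{KMi}, and is therefore unitary.

\subsection{Two reductions.} From now on $\ch=1+2/h$ and $h\geq7$.

\begin{lem}\label{saturate}
$A$ is contained in a positive rational $N=2$ algebra $\tilde A$ with the same $L,J,G^\pm$ such that

{\rm (i)} all charges in $\tilde A$-modules lie in $\frac1h\BZ$;

{\rm (ii)} every irreducible $A$-module with charges in $\frac1h\BZ$ is contained in an irreducible $\tilde A$-module.
\end{lem}

{\em Proof.} We have $h\ch=h+2$, and $(h+2)k(hk-1)$ is even for all $k$. By (\ref{flow-eq}), both $J_0$ and $\ell_0$ have integer eigenvalues on
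$\sigma^{hk}A$. Let $\tilde A$ be the direct sum of the pairwise nonisomorphic modules among the $\sigma^{hk}A$.

The flow $\sigma^{hk}$ is the fusion with the simple current $\sigma^{hk}B$ \cite{Li}. So the irreducible $B$-summands of $\tilde A$ form a finite group of simple
currents, and $e(L_0)=(-1)^{J_0}$ is a character of this group. Their quantum dimensions equal 1, since all irreducible $B$-modules other than $B$ have positive lowest weight.
We can therefore apply the theory of simple current extensions, \cite[Theorem 3.2.12]{Car} and \cite{CKL}. It says that the summands of integer weight
form a simple, rational, $C_2$-cofinite vertex operator algebra, and that the remaining summands extend it to a simple vertex operator superalgebra. It also says that
an irreducible $B$-module occurs in an $\tilde A$-module if and only if it has trivial monodromy with the group.

A $B$-summand of an $A$-module $M$ has trivial monodromy with the odd part of $A$. By (\ref{flow-eq}) its monodromy with $\sigma^hB$ is $e(hx_M)$. This gives (i) and (ii).

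The algebra $\tilde A$ is self-dual because the group is closed under inversion, and $\tilde A_0=\BC\vac$ by (R3) for $A$. So (R1) and (R2) hold. An irreducible
$\tilde A$-module is a sum of $A$-modules and thus obeys the inequality in (R3). If it has a vector of weight 0, then it contains $A$, hence a vector killed by $L_{-1}$,
and so it is $\tilde A$. $\qed$

The next lemma is a version of the splitting of free fermions \cite{GS} that uses only (R3).

\begin{lem}\label{fermions}
$A_{1/2}=0$.
\end{lem}

{\em Proof.} Suppose $A_{1/2}\neq0$. By (R2) and (R3) its charges are $\pm1$. By self-duality there are $\psi^\pm\in A_{1/2}$ of charges $\pm1$ with
$\psi^+_{(0)}\psi^-=\vac$. They generate a pair of free fermions, over which $A$ is a sum of Fock modules. Hence the zero mode of $K=\psi^+_{(-1)}\psi^-$ is
diagonalizable with integer eigenvalues. We have $J_0K=0$ and $J_1K=K_1K=\vac$. So $H=J-K$ satisfies the assumptions of sect.~\ref{flow}, and
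\[
H_1H=J_1H=(\ch-1)\vac=\tfrac2h\vac.
\]

We claim that $H_0G^-\neq0$. Since $L_1H=0$ and $G^+_{3/2}H=0$,
\[
2J_1H=\{G^+_{3/2},G^-_{-1/2}\}H=G^+_{3/2}G^-_{-1/2}H.
\]
By skew-symmetry $G^-_{-1/2}H=-H_0G^-+L_{-1}\psi$, where $\psi=H_1G^-\in A_{1/2}$. The last term contributes nothing, because
\[
G^+_{3/2}L_{-1}\psi=2G^+_{1/2}\psi=2L_1G^+_{-1/2}\psi\in L_1A_1=0.
\]
Thus $G^+_{3/2}H_0G^-=-\frac4h\vac$, which proves the claim.

It follows that $A_{3/2}$ contains an eigenvector of $H_0$ with eigenvalue $j\in\BZ\setminus\{0\}$. Twist $A$ by $-3\operatorname{sgn}(j)H$. In the resulting
module this vector has weight $3/2-3|j|+9/h$, which is negative for $h\geq7$. This contradicts (R3). $\qed$

\subsection{Two functions on $\BZ/h$.}\label{twenty-four}
By Lemma~\ref{saturate} it suffices to prove both parts of the theorem for $\tilde A$. So we assume that all charges lie in $\frac1h\BZ$.

\subsubsection{ }
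Define the {\em class} $m_M\in\BZ/h$ of $M$ by $x_M=(m_M+1)/h$. The modules with integer charges have class $-1$, and $\sigma$ raises the class by 2.

For $a,b\in\BZ$ put $R(a,b)=(-1)^{a+b+ab}\Phi(\tau;a,b)$. By (\ref{flow-eq}) and Lemma~\ref{chiral}(ii), the trace in (\ref{Phi-expl}) equals
$e(bx_M)e(-a\ch/2)n_{\sigma^aM}$. Since $\ch/2=1/2+1/h$, we obtain
\begin{equation}\label{R}
R(a,b)=e\Big(-\frac ah\Big)\sum_Me\Big(\frac{b(m_M+a)}{h}\Big)\,\overline{n_M}\,n_{\sigma^aM}.
\end{equation}
In particular $R$ is independent of $\tau$ and $h$-periodic in $b$. The sign $(-1)^{a+b+ab}$ is $SL_2(\BZ)$-invariant, and therefore so is $R$, by (\ref{Phi-mod}).
Hence $R$ is an invariant function on $(\BZ/h)^2$, that is, a function of $\gcd(a,b,h)$. We can write
\[
R(a,b)=\sum_{d\mid\gcd(a,b,h)}d\,\kappa_d
\]
for unique numbers $\kappa_d$, $d\mid h$.

Define two functions on $\BZ/h$ by
\[
\mu(m)=\frac1h\sum_{b\bmod h}R(0,b)\,e(-bm/h),\qquad \cmu(m)=-\frac1h\sum_{b\bmod h}R(m,b).
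\]
In terms of the $\kappa_d$ they are
\begin{equation}\label{kappa}
\mu(m)=\sum_{d\mid\gcd(m,h)}\kappa_{h/d},\qquad \cmu(m)=-\sum_{d\mid\gcd(m,h)}\kappa_d,
\end{equation}
so both depend only on $\gcd(m,h)$. In terms of the modules, by (\ref{R}),
\begin{equation}\label{squares}
\mu(m)=\sum_{m_M=m}|n_M|^2,\qquad \cmu(m)=-e\Big(-\frac mh\Big)\sum_{m_M=-m}\overline{n_M}\,n_{\sigma^mM}.
\end{equation}

\begin{lem}\label{positivity}
For $m\neq0$ the numbers $\mu(m)$, $\cmu(m)$ are integers, and $0\leq\cmu(m)\leq\mu(m)$. Furthermore,
\[
\mu(1)=1+\sum_Mg_M(1)^2,\qquad \cmu(1)=1+\sum_Mg_M(1)g_{M'}(1).
\]
\end{lem}

{\em Proof.} Let $2\leq m\leq h-2$. By Lemma~\ref{chiral}(i), all chiral vectors in a module of class $m$ have the same charge $(m+1)/h$. So
$|n_M|$ is their number, and $\mu(m)$ is an integer. If $M$ has class $-m$, its chiral vectors have charge $(h-m+1)/h$, while $\sigma^mM$ has class $m$. Hence
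\[
\overline{n_M}\,n_{\sigma^mM}=e\Big(\frac mh-\frac12\Big)|n_M|\,|n_{\sigma^mM}|,\qquad
\cmu(m)=\sum_{m_M=-m}|n_M|\,|n_{\sigma^mM}|.
\]
This is a nonnegative integer. By the Cauchy-Schwarz inequality it is at most $\sqrt{\mu(-m)\mu(m)}=\mu(m)$.

Now let $M$ have class $-1$. By Lemma~\ref{chiral}(iii, iv),
\[
n_M=\delta_{M,A}-g_M(1),\qquad n_{\sigma M}=-e(1/h)\big(\delta_{M,A}-g_{M'}(1)\big),
\]
and $g_A(1)=0$ by Lemma~\ref{fermions}. Substituting into (\ref{squares}) gives the formulas for $\mu(1)=\mu(-1)$ and $\cmu(1)=\cmu(-1)$.
The inequality between them is again that of Cauchy-Schwarz. $\qed$

\begin{lem}\label{sum24}
$\displaystyle\sum_{m\bmod h}\big(\mu(m)+\cmu(m)\big)=24$.
\end{lem}

{\em Proof.} The genus $\phi$ is a power series in $e(\tau)$. By Lemma~\ref{chiral}(i) its constant term has the form
\[
\sum_{m=-1}^{h+1}\nu(m)\,e\Big(\Big(\frac mh-\frac12\Big)z\Big),
\]
where $\nu(m)=\sum_M\overline{n_M}\,g_M(x)\,e(x/2)$ with $x=(m+1)/h$. The sum of $\nu$ over a residue class mod $h$ is the value of $\mu$ on that class.
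The extreme terms come from $A$ and $\sigma A$ alone. Since $n_A=1$ and $n_{\sigma A}=e(\ch/2)$, we have $\nu(-1)=\nu(h+1)=1$.

Let $E_2$ be the Eisenstein series of weight 2 with constant term 1. By Lemma~\ref{jacobi}, the coefficient of $z^2$ in
$\exp(\pi^2\ch E_2(\tau)z^2/6)\,\phi(\tau,z)$ is a holomorphic modular form of weight 2 for $SL_2(\BZ)$, and so it is zero. Its constant term gives
\[
\sum_m\nu(m)\Big(\Big(\frac mh-\frac12\Big)^2-\frac{\ch}{12}\Big)=0.
\]
In terms of the Bernoulli polynomial $B_2(y)=(y-\frac12)^2-\frac1{12}$ this reads
\[
\sum_m\nu(m)B_2(m/h)=\frac1{6h}\sum_m\nu(m).
\]
Let $\bar B_2$ be the periodic function that agrees with $B_2$ on $[0,1]$. At each of the points $-1/h$ and $1+1/h$ we have $B_2-\bar B_2=2/h$. Therefore
\[
6h\sum_{m\bmod h}\mu(m)\bar B_2(m/h)+24=\sum_{m\bmod h}\mu(m).
\]
By (\ref{kappa}), $\mu$ is the combination, with coefficients $\kappa_d$, of the indicator functions of the subgroups of order $d$. The sum of $\bar B_2(m/h)$ over such
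a subgroup is $1/6d$. So the first term equals $\sum_d\kappa_dh/d$, which is $-\sum_m\cmu(m)$ by (\ref{kappa}). $\qed$

\subsection{End of the proof.}

\subsubsection{ }
Set $s=\mu+\cmu$ and $\delta_d=\kappa_{h/d}-\kappa_d$. By (\ref{kappa}),
\begin{equation}\label{delta}
s(m)=\sum_{d\mid\gcd(m,h)}\delta_d,\qquad \delta_{h/d}=-\delta_d.
\end{equation}
In particular $s(0)=0$. By Lemma~\ref{positivity}, $s$ takes nonnegative integer values, so the $\delta_d$ are integers. The same lemma shows that
\begin{equation}\label{s1}
s(1)\geq2,\ \text{ with equality if and only if }g_M(1)=0\text{ for all }M.
\end{equation}
For $m\neq0$ it also shows that $s(m)=0$ forces $\mu(m)=\cmu(m)=0$, and $s(m)=1$ forces $\mu(m)=1$, $\cmu(m)=0$. Lemma~\ref{sum24} becomes
\begin{equation}\label{24}
\sum_{m\bmod h}s(m)=\sum_{d\mid h,\ d<\sqrt h}\Big(\frac hd-d\Big)\delta_d=24.
\end{equation}

Let $\varphi$ be the Euler function. As $s$ is constant on the units, $\varphi(h)s(1)\leq24$, and so $\varphi(h)\leq12$. The integers $h$ with $\varphi(h)\leq12$
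that are not listed in Theorem~\ref{main} are
\[
11,\ 13,\ 16,\ 21,\ 22,\ 26,\ 28,\ 30,\ 36.
\]

\subsubsection{The cases $h=11,21,26,28,36$.}
For $h=11$, equation (\ref{24}) reads $10\delta_1=24$, which is impossible. For the other four values $\varphi(h)=12$. So $s$ equals 2 on the units and vanishes elsewhere,
and by (\ref{delta}) $\delta_d$ is twice the M\"obius function of $d$. Since $\delta_h=-\delta_1$, the M\"obius function of $h$ must be $-1$. This fails for all four.

\subsubsection{The cases $h=13,16,22$.}
For $h=13$ and $h=22$ the inequality $\varphi(h)s(1)\leq24$ gives $s(1)=2$. For $h=16$ it gives $s(1)\leq3$, while (\ref{24}) reads $15\delta_1+6\delta_2=24$.
So $s(1)=\delta_1$ is even, and again $s(1)=2$.

By (\ref{s1}), no module has a chiral vector of charge 1. But $\ch$ is $15/13$, $9/8$ or $12/11$, and this contradicts Theorem~\ref{marginal}.

\subsubsection{The case $h=30$.}
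Equation (\ref{24}) is $29\delta_1+13\delta_2+7\delta_3+\delta_5=24$, that is,
\[
8s(1)+13s(2)+7s(3)+s(5)=24.
\]
Hence $s(2)=0$. By (\ref{delta}) we then have $s(6)=s(3)-s(5)=-s(10)$. So $s(10)=0$, $s(3)=s(5)$, and $s(1)+s(3)=3$.

Now compute $\kappa_3$ from each of the formulas (\ref{kappa}):
\[
\cmu(1)-\cmu(3)=\kappa_3=\mu(10)-\mu(5)-\mu(2)+\mu(1).
\]
Since $\mu(2)=\mu(10)=0$, this says
\[
\mu(1)-\cmu(1)=\mu(5)-\cmu(3).
\]
If $s(1)=2$, then $s(3)=s(5)=1$; the left hand side is 0 and the right hand side is 1. If $s(1)=3$, then $s(3)=s(5)=0$; the left hand side is odd and the right hand side is 0.
Both cases are impossible, and part (i) of the theorem is proved.

\subsubsection{The case $h=18$.}
Equation (\ref{24}) is $17\delta_1+7\delta_2+3\delta_3=24$, that is,
\[
7s(1)+7s(2)+3s(3)=24.
\]
Hence $s(1)+s(2)=3$ and $s(3)=1$. By (\ref{delta}), $s(6)=s(2)$.

Suppose that $s(2)\neq0$. Then $s(1)=2$ and $s(2)=s(3)=s(6)=1$. So $\mu$ equals 1 at $1,2,3,6$, whereas $\cmu(1)=1$ and $\cmu(3)=0$. This contradicts
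\[
\cmu(1)-\cmu(3)=\kappa_3=\mu(6)-\mu(3)-\mu(2)+\mu(1).
\]
Therefore $s(2)=s(6)=0$, and $\mu(m)=0$ for all even $m$ with $2\leq m\leq16$. In such a class $|n_M|$ is the number of chiral vectors of charge $(m+1)/18$.
By (\ref{squares}) there are none. This is part (ii), and Theorem~\ref{main} is proved. $\qed$

\section{landau-ginzburg vertex algebras}

\subsection{The $N=2$ structure.}\label{lg}
Let $W\in\BC[x_1,\ldots,x_n]$ have an isolated critical point and be quasihomogeneous of weight 1, with $x_i$ of weight $w_i\in(0,1/2)$. Let $P=\BC[x,\xi]$ be the
Koszul resolution of the Jacobi ring, so that $\xi_i\mapsto\partial W/\partial x_i$. The dg vertex algebra $\CD^{ch}_P$ of \cite{MS} is generated by the free fields
$x_i,\partial_{x_i},\xi_i,\partial_{\xi_i}$, and its differential is $(\sum_i(\partial W/\partial x_i)\,\partial_{\xi_i})_{(0)}$. We denote its cohomology by $V_W$.

Witten \cite{W} found an $N=2$ structure on $\CD^{ch}_P$ that is annihilated by the differential. It has $\ch=\sum_i(1-2w_i)$, and the generators have the following weights and charges.
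\[
\begin{array}{c|cccc}
 & x_i&\partial_{x_i}&\xi_i&\partial_{\xi_i}\\ \hline
L_0& w_i/2&1-w_i/2&(1-w_i)/2&(1+w_i)/2\\
J_0& w_i&-w_i&1-w_i&w_i-1
\end{array}
\]
The table shows that $V_W$ has finite dimensional weight spaces and itself obeys the bound $L_0\geq|J_0|/2$. It also shows that the kernel of $\ell_0$ in $\CD^{ch}_P$ is $P$.
So the chiral vectors of $V_W$ form the Jacobi ring, and the charge of an element is its quasihomogeneous weight.

We say that $V_W$ {\em contains} a positive rational $N=2$ algebra $A$ if there is a vertex superalgebra morphism $A\rightarrow V_W$ that matches the two $N=2$ structures.
In this case $A$ has the central charge of $W$, and $V_W$ is a direct sum of irreducible $A$-modules. By \cite{FS} and the K\"unneth formula, the algebra attached to
$\sum x_i^{d_i}$ contains $\otimes\,\CM_{d_i}$.

\subsection{The exceptional singularities.}

\subsubsection{ }
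Six of the quasihomogeneous exceptional singularities \cite{Arn} are sums of simple singularities in separate variables:
\begin{gather*}
E_{12}=x^3+y^7,\qquad E_{14}=x^3+y^8,\qquad W_{12}=x^4+y^5,\\
U_{12}=x^3+y^3+z^4,\qquad Q_{10}=x^2z+z^4+y^3,\qquad Q_{12}=x^2z+z^5+y^3.
\end{gather*}
The other eight are as follows. In each case $c=3+6/h$.
\[
\begin{array}{c|l|l|c|c}
 & W&\text{weights}&c&h\\ \hline
E_{13}&x^3+xy^5&(5,2)/15&16/5&30\\
Z_{11}&x^3y+y^5&(4,3)/15&16/5&30\\
Z_{12}&x^3y+xy^4&(3,2)/11&36/11&22\\
Z_{13}&x^3y+y^6&(5,3)/18&10/3&18\\
Q_{11}&x^2z+y^3+yz^3&(7,6,4)/18&10/3&18\\
W_{13}&x^4+xy^4&(4,3)/16&27/8&16\\
S_{11}&x^2z+yz^2+y^4&(5,4,6)/16&27/8&16\\
S_{12}&x^2z+yz^2+xy^3&(4,3,5)/13&45/13&13
\end{array}
\]

\begin{thm}\label{lg-thm}
For an exceptional singularity $W$ the following are equivalent.

{\rm (a)} There is a positive rational $N=2$ algebra with the central charge of $W$ such that every weight occurring in the Jacobi ring is the charge of a chiral vector in one of its modules.

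{\rm (b)} $W$ is one of the six sums of simple singularities.
\end{thm}

{\em Proof.} The modules over $\CM_d$ have chiral vectors of charges $j/d$, $0\leq j\leq d-2$. So for the four sums of powers one can take $\otimes\,\CM_{d_i}$.
For $Q_{10}$ one can take $\CM_8\otimes\CM_3$, and for $Q_{12}$ one can take $\CM_{10}\otimes\CM_3$. Thus (b) implies (a).

For the six rows of the table with $h\neq18$, no algebra has the required central charge, by Theorem~\ref{main}(i). For $Z_{13}$ and $Q_{11}$ the variable $x$ is a nonzero
element of the Jacobi ring, of weight $5/18$ and $7/18$ respectively. Theorem~\ref{main}(ii) excludes both. $\qed$

\begin{cor}\label{lg-cor}
If $W$ is one of $E_{13}$, $Z_{11}$, $Z_{12}$, $Z_{13}$, $Q_{11}$, $W_{13}$, $S_{11}$, $S_{12}$, then $V_W$ contains no positive rational $N=2$ algebra.
\end{cor}

{\em Proof.} Such an algebra would satisfy (a), by sect.~\ref{lg}. $\qed$

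\subsubsection{ }
Theorem~\ref{marginal} also says something about an infinite series of rigid models. Let $W=x^3y+xy^b$, where $b\geq4$ and $3b-1$ is prime. Then $\ch=(4b-4)/(3b-1)$.
The only monomials of weight 1 are $x^3y$ and $xy^b$, and both vanish in the Jacobi ring. Hence, if $V_W$ contains a positive rational $N=2$ algebra, some module over that
algebra has a chiral vector of charge 1 and does not occur in $V_W$. So none of these models is a diagonal rational theory. For $b>4$ we cannot exclude the nondiagonal ones.

\subsection{Full field theories.} The remarks below rely on the physical picture and are not claimed as theorems.

\subsubsection{ }
In a Landau-Ginzburg model the left and right charges differ by an integer, which determines the fermion parity. So its holomorphic fields satisfy (R2). If the model is
rational, they satisfy (R1). In that case every irreducible module over the full algebra of holomorphic fields occurs in the Hilbert space \cite{MoS}, and unitarity gives (R3).
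Theorem~\ref{lg-thm} then shows that the eight models are irrational, whichever way left and right movers are paired. This uses only their central charges and chiral rings.

\subsubsection{ }
The polynomial $x^2z+yz^2+xy^3+w^{13}$ defines a K3 surface in $\mathbb P(4,3,5,1)$. The surface has complex multiplication by the 13th cyclotomic field, and the polynomial is its own mirror.
The chiral algebra of the corresponding Landau-Ginzburg orbifold is a $\BZ/13$-extension of the product of $\CM_{13}$ with the chiral algebra of $S_{12}$. Rationality passes to
fixed points of cyclic groups \cite{CM} and to tensor factors, so this K3 model is irrational as well. It is therefore a counterexample, for K3 surfaces, to the sufficiency of the
complex multiplication criterion of S.Gukov and C.Vafa \cite{GV}.

\subsubsection{ }
We have not determined the algebra of holomorphic fields of any of the eight models. We expect that for $S_{12}$ it is just the $N=2$ algebra extended by spectral flow.
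We also do not know whether Corollary~\ref{lg-cor} remains true without (R3).

\end{document}
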